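\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}

\begin{document}

\title{Unbounded Orbits of Switching Twist Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The switching twist maps of Arnold and Zharnitsky, including the pinball map,
are shown to have unbounded orbits for all non-zero values of both parameters.
Their bounded orbits are confined to countably many circles.
For integer exponents, algebraic conjugates locate unbounded orbits in every
invariant class that is not entirely rational, and give lower bounds for their
growth when the data are algebraic.
\end{abstract}

\maketitle

Arnold and Zharnitsky \cite{AZ} proposed a two-parameter family of maps as a
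model for bounded and unbounded motion in discontinuous area-preserving
dynamics. Put $\T=\R/2\Z$, and let $f(x)=1$ on $(0,1)$ and $f(x)=-1$ on $(1,2)$.
For real $\alpha$ and $z$, the map is given by
\begin{equation}
\label{Map}
x_{n+1}=x_n+\alpha y_n^{z} \pmod 2,\qquad y_{n+1}=y_n+f(x_{n+1}).
\end{equation}
The case $z=-1$ is called the {\it pinball map}. Unless stated otherwise, an
{\it orbit} is an infinite sequence $(x_n,y_n)_{n\ge0}$ in $\T\times(0,\infty)$
satisfying (\ref{Map}). In particular, no step of an orbit lands on a
discontinuity of $f$. The orbit is {\it unbounded} if $\sup_n y_n=\infty$.

We prove that unbounded orbits exist whenever $\alpha z\neq0$. More precisely,
the coordinate $y$ stays in one class $s+\Z$. For all but countably many
classes, orbits exist and {\it every} orbit is unbounded (Theorem \ref{Main}).
This holds for any strictly monotone function in place of $\alpha y^z$, and any
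non-zero integer-valued step function of mean zero in place of $f$.
It follows that almost every point has an unbounded orbit under the pinball map
on the whole cylinder (Corollary \ref{Whole}).
When $z$ is a non-zero integer, we find an unbounded orbit in every class
$s+\Z$, unless $\alpha$ and $s$ are both rational (Theorem \ref{Integer}).
For algebraic data we also bound the growth from below (Theorem \ref{Growth}).
Section \ref{Other} shows that exceptions do occur, and lists the cases we
leave open.

For a mechanical picture, let a particle run along a ring with one gap, across
which the voltage changes sign at integer times. Let $x_n$ be the time of the
$n$-th passage and $y_n$ the energy just after it. One turn takes a time
proportional to $y_n^{-1/2}$, so we obtain (\ref{Map}) with $z=-1/2$.
Likewise $z=-1$ describes Ulam's bouncing ball \cite{Ulam} with a wall of
piecewise constant velocity, when the displacement of the wall is neglected.
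The exponent $z=1$ gives a standard map with a discontinuous force.

For small smooth kicks, the invariant curves of Moser \cite{Moser} keep the
orbits of a twist map bounded. Discontinuous kicks lie outside that theory.
Unbounded motion has been found in Fermi--Ulam models by Zharnitsky \cite{Zh}
and de Simoi--Dolgopyat \cite{SD}, and in polygonal outer billiards by Schwartz
\cite{Schwartz}. For the family (\ref{Map}), the question studied in \cite{AZ}
is the following.

\begin{prob}
\label{Question}
For which $\alpha$ and $z$ does (\ref{Map}) have an unbounded orbit?
\end{prob}

If $z=0$, then $y_n-y_0$ measures the discrepancy of a rotation with respect to
a half circle. It is unbounded for irrational $\alpha$ by Kesten \cite{Kesten}.
If $z=1$ and $\alpha$ is rational, the system is periodic in $y$, and its
escaping orbits have been studied by Arnold, Dauer, Doucette and Wolf. For the
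pinball map, the result of \cite{AZ} is:

\begin{thm}[Arnold--Zharnitsky]
\label{Known}
If $z=-1$ and $\alpha=1/\log(2m)$ with a positive integer $m$, then (\ref{Map})
has an unbounded orbit.
\end{thm}

Their orbit is constructed explicitly, and the construction depends on these
special values of $\alpha$. We do not follow any individual orbit. Instead we
cut out finitely many levels $y$ and study the passage through them, which is a
partially defined interval exchange. An orbit trapped there forces an exact
additive relation among the numbers $\alpha y^z$. This step adapts Keane's
minimality argument \cite{Keane}. What matters is that the relation has
{\it positive} coefficients. Because of this it can be destroyed either by
moving the levels or by passing to algebraic conjugates. The proofs below do
not depend on any of the cited results.

\section{Proof of the unboundedness for non-resonant levels}
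\label{Unbounded}

In this section we work more generally. Let $D\subset\T$ be a set of $d\ge2$
points. Let $f:\T\setminus D\to\Z$ be constant on each component, not
identically zero, and of mean zero. For a real function $\omega$, put
$$
F(x,y)=\bigl(x',\,y+f(x')\bigr),\qquad x'=x+\omega(y),
$$
which is undefined when $x'\in D$. The map $F$ is injective, since the image
determines first $y$ and then $x$. Equation (\ref{Map}) is the case
$D=\{0,1\}$ and $\omega(y)=\alpha y^z$.

We call the values of $y$ {\it levels}. A {\it resonance} in a set $\Lambda$ of
levels is a relation
\begin{equation}
\label{Resonance}
\omega(y_1)+\dots+\omega(y_m)\in D-D \pmod 2,
\qquad m\ge1,\quad y_i\in\Lambda,
\end{equation}
where repetitions are allowed. If there is none, $\Lambda$ is
{\it non-resonant}. Since $0\in D-D$, a periodic orbit gives a resonance.

Let $\Lambda$ be either $\{a,a+1,\dots,a+H-1\}$ or $\{a,a+1,\dots\}$. The set
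$X=\T\times\Lambda$ is a union of circles, on which we denote length by $\mu$.
Let $G$ be the restriction of $F$ to the points of $X$ whose image is defined
and lies in $X$. It is locally a translation, so it preserves $\mu$. Define the
{\it cut points} and the {\it entrance} by
\begin{align*}
C&=\{(x,y)\in X\ :\ x+\omega(y)\in D\},\\
A&=\{(x,y)\in X\ :\ x\notin D,\ y-f(x)\notin\Lambda\}.
\end{align*}
The entrance is a finite union of components of $(\T\setminus D)\times\Lambda$,
and the image of $G$ is the union of all the other components. Put
$$
A_t=G^t(A),\qquad U=\bigcup_{t\ge0}A_t,
$$
where a point is discarded as soon as $G$ is undefined at it. Since $G$ is
injective and its image misses $A$, the sets $A_t$ are pairwise disjoint.
For the same reason,
\begin{equation}
\label{Invariant}
p\in U\iff G(p)\in U\qquad\text{whenever $G(p)$ is defined}.
\end{equation}

Assume first that $\Lambda$ has $H$ elements, so that $\mu(X)=2H$ and $C$ has
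$dH$ points. Let $P_t\subset\T$ be the finite set of points
$$
e+\omega(y_1)+\dots+\omega(y_m),\qquad e\in D,\quad 0\le m\le t,\quad
y_i\in\Lambda,
$$
and let $\delta(t)>0$ be the least distance between two distinct points of
$P_t$. Define
\begin{equation}
\label{Times}
t_0=0,\qquad t_{j+1}=t_j+\left\lceil\frac{2H}{\delta(t_j)}\right\rceil,
\qquad N=t_{dH+1}.
\end{equation}

\begin{lem}
\label{Tower}
The set $A_N$ is empty, and $U$ is a disjoint union of at most $2dHN$ open
arcs.
\end{lem}

\proof
The set $A_0$ consists of at most $dH$ open arcs. To obtain $A_{t+1}$, we cut
the arcs of $A_t$ at the points of $C$. Each resulting arc is then either
translated as a whole or discarded as a whole. A point of $C$ lies in at most
one $A_t$, so every $A_t$ consists of at most $2dH$ arcs.

By induction, the end points of the arcs of $A_t$ have first coordinates in
$P_t$. The two end points of an arc are distinct, because the arc avoids
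$D\times\Lambda$ and $d\ge2$. Hence these arcs have length at least
$\delta(t)$.

Suppose that $A_{t_{j+1}}\neq\emptyset$, and that $A_t\cap C=\emptyset$ for
$t_j\le t<t_{j+1}$. Then some arc of $A_{t_j}$ is carried as a whole up to the
time $t_{j+1}$. Its successive positions are disjoint, and their total length
is at least
$$
(t_{j+1}-t_j+1)\,\delta(t_j)>2H,
$$
which is impossible. So if $A_N$ were non-empty, each of the $dH+1$ intervals
$[t_j,t_{j+1})$ would contain a time $t$ with $A_t\cap C\ne\emptyset$. But $C$
has only $dH$ points.
\qed
\bigskip

Thus whatever enters $X$ leaves it, or meets a discontinuity, in bounded time.
Next we show that nothing is trapped inside.

\begin{lem}
\label{Exit}
Let $\Lambda=\{a,\dots,a+H-1\}$ be non-resonant. If
$p,F(p),\dots,F^n(p)$ all lie in $X$, then $n<(2dH+1)N$.
\end{lem}

\proof
Put $K=X\setminus U$. By Lemma \ref{Tower}, it is a finite union of points,
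closed arcs and whole circles. We claim that $K$ is finite.

Since $A\subset U$, the inverse $G^{-1}$ is defined on
$K\setminus(D\times\Lambda)$. By (\ref{Invariant}) it maps this set into $K$.
As it preserves length, its image has full measure in $K$. Therefore $G$ is
defined almost everywhere on $K$.

Let $B$ be the finite set of points $(x,y)$ such that
$$
(x-\varepsilon,x)\times\{y\}\subset U,\qquad
[x,x+\varepsilon)\times\{y\}\subset K
$$
for all small $\varepsilon>0$. If $q\in B\setminus C$, then $F$ translates a
neighbourhood of $q$ into a single circle. This circle lies in $X$, because $G$
is defined almost everywhere on $K$. Hence $G(q)\in B$ by (\ref{Invariant}).
If $q\in B\setminus(D\times\Lambda)$, then $q\notin A$, so $G^{-1}$ is a
translation near $q$, and $G^{-1}(q)\in B$. We obtain a bijection
$$
G:B\setminus C\longrightarrow B\setminus(D\times\Lambda).
$$
Consequently the finite set $B$ splits into cycles and into chains
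$q_1,\dots,q_m$ with
$$
q_1\in D\times\Lambda,\qquad q_{i+1}=G(q_i),\qquad q_m\in C,\qquad m\ge1.
$$
A cycle gives a resonance. So does a chain: writing $q_i=(x_i,y_i)$, both $x_1$
and $x_1+\omega(y_1)+\dots+\omega(y_m)$ lie in $D$. Thus $B$ is empty.

It follows that each circle of $X$ either lies in $K$ or meets $K$ in a finite
set. Suppose that some circle lies in $K$, and take the highest one. The
function $f$ is negative on some arc, and $G^{-1}$ sends this arc to an arc of
$K$ on a higher circle. This contradiction proves the claim.

Each point of $K$ is now the left end of one of the arcs of $U$, so
$\#K\le 2dHN$. We may assume $n\ge N$. As $A_N=\emptyset$, the points $F^i(p)$
with $0\le i\le n-N$ lie in $K$. They are distinct, since a repetition would
give a resonance. Hence $n-N+1\le2dHN$.
\qed
\bigskip

Lemma \ref{Exit} still allows every trajectory to leave through the bottom.
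The mean zero condition prevents this. For constant $\omega$, the next lemma is
related to Peres' result \cite{Peres} on points whose ergodic sums never become
negative.

\begin{lem}
\label{Stay}
Let $\Lambda=\{a,a+1,\dots\}$ be non-resonant. Then $X$ contains an orbit, and
every orbit contained in $X$ is unbounded.
\end{lem}

\proof
The second assertion follows from Lemma \ref{Exit}. For the first, let $Z$ be
the set of points of $X\setminus C$ which $F$ sends below the level $a$. The
domain of $G$ is $X\setminus(C\cup Z)$. Counting levels, we have
$$
\mu(A)=\int_\T\max(f,0)\,dx=\int_\T\max(-f,0)\,dx=\mu(Z).
$$

Suppose that some $A_t$ is empty. Then $\mu(U)<\infty$. Since $G$ maps
$U\setminus(C\cup Z)$ onto $U\setminus A$, we get
$\mu(U\cap Z)=\mu(A)=\mu(Z)$. Thus $C\cup(Z\setminus U)$ is a null set, and so
is the union of its preimages under the iterates of $G$. Take a point of
$X\setminus U$ outside this union. By (\ref{Invariant}) its iterates never
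enter $U$. Hence they never meet $C\cup Z$, and they form an orbit in $X$.

Suppose now that no $A_t$ is empty. For each $t$ choose $p_t\in A$ such that
$G^t(p_t)$ is defined. The set $A$ meets only finitely many circles and $f$ is
bounded. By a diagonal argument there is a subsequence along which, for every
$n\ge0$, the points $G^n(p_t)$ converge to some $(x_n,y_n)\in X$. Then
$x_{n+1}=x_n+\omega(y_n)$ for all $n$. As $\Lambda$ is non-resonant, $x_n\in D$
for at most one $n$. So for all large $n$ the function $f$ is constant near
$x_{n+1}$, which gives $y_{n+1}=y_n+f(x_{n+1})$. A tail of $(x_n,y_n)_n$ is
the required orbit.
\qed
\bigskip

We can now answer Problem \ref{Question} for every member of the family that
has a twist.

\begin{thm}
\label{Main}
Let $\omega:(0,\infty)\to\R$ be strictly monotone. There is a countable set
$E\subset(0,1]$ such that, for each $s\in(0,1]\setminus E$:
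\begin{enumerate}
\item every orbit of $F$ with $y_0\in s+\Z$ is unbounded;
\item for each $R>0$ there is such an orbit with $y_n\ge R$ for all $n$.
\end{enumerate}
In particular, (\ref{Map}) has uncountably many unbounded orbits whenever
$\alpha\neq0$ and $z\neq0$.
\end{thm}

\proof
Fix non-negative integers $n_1,\dots,n_m$ with $m\ge1$. The function
$$
s\longmapsto \omega(s+n_1)+\dots+\omega(s+n_m)
$$
is strictly monotone on $(0,1]$. So its value lies in $D-D$ modulo $2$ for only
countably many $s$. Let $E$ collect these $s$ over all choices of $m$ and
$n_1,\dots,n_m$. For $s\notin E$ the set $\{s,s+1,\dots\}$ is non-resonant.
Apply Lemma \ref{Stay} with $a=s$ for (1), and with any $a\ge R$ in $s+\Z$ for
(2).
\qed
\bigskip

When $z$ is an odd integer, as for the pinball map, Equation (\ref{Map}) also
makes sense for $y<0$, and there is no need to stop a trajectory at the bottom.

\begin{cor}
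\label{Whole}
Let $\alpha\ne0$ and let $z$ be an odd integer. On all but countably many
circles $\T\times\{y\}$ of the cylinder $\T\times\R$, all but countably many
points can be iterated forever by (\ref{Map}) and satisfy
$\sup_n|y_n|=\infty$. In particular this holds for Lebesgue almost every point.
\end{cor}

\proof
The functions $s\mapsto\alpha(s+n)^z$ with $n\in\Z$ are strictly monotone on
$(0,1)$, all in the same direction. As in the proof of Theorem \ref{Main}, the
set $s+\Z$ is non-resonant for all but countably many $s$. In such a class, a
trajectory can be interrupted only if $x_0$ plus a finite sum of values
$\omega(s+n)$ lies in $D$. This excludes countably many $x_0$. All other
trajectories leave every finite block of levels by Lemma \ref{Exit}.
\qed

\section{Algebraic conjugates of resonances}
\label{Conjugates}

Theorem \ref{Main} does not tell us what happens in a given class. We return to
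(\ref{Map}) and assume that $z$ is a non-zero integer. A resonance among
positive levels is then an equation
\begin{equation}
\label{Sum}
\alpha\,(y_1^z+\dots+y_m^z)=j,\qquad j\in\Z\setminus\{0\}.
\end{equation}
Such an equation survives every embedding of the field $\Q(s)$ into $\C$. An
embedding shifts all the levels of $s+\Z$ by one and the same number. So it can
take over the role played above by the variation of $s$.

\begin{thm}
\label{Integer}
Let $\alpha\neq0$, let $z$ be a non-zero integer, and let $s\in\R$. Assume that
$\alpha$ and $s$ are not both rational. Then there is a positive $a\in s+\Z$
such that $\{a,a+1,\dots\}$ is non-resonant. Hence (\ref{Map}) has an orbit
with all $y_n\in\{a,a+1,\dots\}$, and every such orbit is unbounded.
If $\alpha\notin\Q(s)$, we may take for $a$ the least positive element of
$s+\Z$.
\end{thm}

\proof
By Lemma \ref{Stay} it suffices to exclude resonances. Equation (\ref{Sum})
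with $y_i\in s+\Z$ implies $\alpha\in\Q(s)$. This settles the case
$\alpha\notin\Q(s)$.

Let $\alpha\in\Q(s)$. Then $s$ is irrational, so there is an embedding
$\xi\mapsto\xi'$ of $\Q(s)$ into $\C$ with $h=s'-s\neq0$. Indeed, we send $s$
to another conjugate if it is algebraic, and to $s+1$ if it is transcendental.
Applying the embedding to (\ref{Sum}) gives
$$
\alpha'\bigl((y_1+h)^z+\dots+(y_m+h)^z\bigr)=j.
$$
Comparing the two equations, we find
$$
\frac{\alpha}{\alpha'}=\sum_{i=1}^m w_i\left(1+\frac h{y_i}\right)^z,
\qquad w_i=\frac{y_i^z}{y_1^z+\dots+y_m^z}.
$$
The weights $w_i$ are positive and their sum is one. Put
$$
\kappa=\frac{\alpha/\alpha'-1}{zh},\qquad
g(y)=\frac{(1+h/y)^z-1}{zh}.
$$
Then $\kappa=\sum_i w_i\,g(y_i)$. As $y\to\infty$ we have
$g(y)=1/y+O(y^{-2})$. So there is $a_0>0$ with
$0<\operatorname{Re}g(y)<2/y$ for $y\ge a_0$. A resonance with all
$y_i\ge a\ge a_0$ therefore implies
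$$
0<\operatorname{Re}\kappa<\frac 2a.
$$
But $\kappa$ does not depend on the resonance, so this fails for large $a$.
\qed
\bigskip

For instance, take the pinball map with positive integer levels. For every
irrational $\alpha$ it has orbits, and all of them are unbounded. The values of
$\alpha$ in Theorem \ref{Known} are irrational, so they are included.

Conjugates also make Lemma \ref{Exit} effective, because a non-zero algebraic
integer cannot be small unless one of its conjugates is large. Norms of interval
lengths were used in a related way by Boshernitzan and Carroll \cite{BC} for
induced interval exchanges over quadratic fields.

\begin{thm}
\label{Growth}
Let $\alpha$, $z$, $s$ and $a$ be as in Theorem \ref{Integer}, and assume that
$L=\Q(\alpha,s)$ is a number field, of degree $r\ge2$. There is $c>0$ such that
every orbit with levels in $\{a,a+1,\dots\}$ satisfies, for all $n\ge16$,
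$$
\max_{0\le k\le n}y_k\ \ge\
\begin{cases}
c\,\log n/\log\log n & r=2,\ z>0,\\
c\,(\log n/\log\log n)^{1/2} & r=2,\ z<0,\\
c\,\log\log n & r>2.
\end{cases}
$$
\end{thm}

\proof
All implied constants depend only on $\alpha$, $z$ and $a$. Let $H\ge2$ be the
least integer such that $y_0,\dots,y_n$ lie in $\Lambda=\{a,\dots,a+H-1\}$.
Then $\max_k y_k\gg H$, so it is enough to bound $H$ from below.

Choose a positive integer $b$ such that $b\alpha$ and $ba$ are algebraic
integers. Put
$$
Q=b^{z+1}\quad(z>0),\qquad
Q=b\prod_{y\in\Lambda}\bigl|N_{L/\Q}(by)\bigr|^{|z|}\quad(z<0).
$$
Then $Q\alpha y^z$ is an algebraic integer for each $y\in\Lambda$. Moreover
$\log Q\ll1$ if $z>0$, and $\log Q\ll H\log H$ if $z<0$.

The number $\delta(t)$ lies in $(0,1]$. It is the sum of a rational integer and
at most $2t$ terms $\pm\alpha y^z$ with $y\in\Lambda$. These terms and their
conjugates are $O(H^{|z|})$. Hence the rational integer, and then every
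conjugate of $\delta(t)$, is $O((t+1)H^{|z|})$. The non-zero algebraic integer
$Q\delta(t)$ has norm at least one in modulus, so
$$
\frac1{\delta(t)}\ll Q^{r}\bigl((t+1)H^{|z|}\bigr)^{r-1}.
$$
Now (\ref{Times}) gives
$$
t_{j+1}+1\le M\,(t_j+1)^{r-1}
$$
with some $M\ge2$, where $\log M\ll\log H$ if $z>0$, and $\log M\ll H\log H$
if $z<0$. As $d=2$, we reach $N$ in $2H+1$ steps. Therefore
$$
\log N\le
\begin{cases}
(2H+1)\log M & r=2,\\
(r-1)^{2H+1}\log M & r>2.
\end{cases}
$$
By Lemma \ref{Exit} we have $n<(4H+1)N$. In the three cases of the theorem this
yields
$$
\log n\ll H\log H,\qquad \log n\ll H^2\log H,\qquad \log\log n\ll H,
$$
respectively. Solving for $H$ gives the result.
\qed

\section{Other switching systems}
\label{Other}

We end with two resonant examples, which show that the exceptions in our
theorems cannot simply be dropped, and with the limits of the method.

\subsection{Periodic orbits of the pinball map}

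Let $z=-1$ and $\alpha>0$. There is a unique $y>0$ with
$$
\frac{\alpha}{y}+\frac{\alpha}{y+1}=2,
$$
and it satisfies $1<\alpha/y<2$. Take $x$ with $1<x<3-\alpha/y$. Then
$x+\alpha/y$ lies in $(2,3)$, so the first step raises the level to $y+1$. The
second step restores the phase $x$ and lowers the level. Thus $(x,y)$ has
period two. So for every $\alpha>0$, the set $E$ of Theorem \ref{Main} is
non-empty for the pinball map.

\subsection{Rational data}

Let $z$ be a positive integer, let $\alpha=1$, and consider integer levels. At
an odd level the phase turns by exactly half of the circle. A point arriving
there from below has phase in $(0,1)$. Its next phase is in $(1,2)$, and it is
sent back down. No orbit crosses an odd level upwards, so all orbits in this
class are bounded. Hence for $z>0$ the hypothesis of Theorem \ref{Integer}
cannot be omitted.

For $z<0$ there are no such barriers at high levels, because $\alpha y^z$ tends
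to zero. We do not know whether a rational class contains an unbounded orbit
when $z<0$ and $\alpha\ne0$ is rational. Every other class does, by Theorem
\ref{Integer}.

\subsection{Other kicks}

After rescaling $y$, the results of Section \ref{Unbounded} apply to every
non-zero step function of mean zero whose values are commensurable. If the
values are incommensurable, a bounded range of $y$ contains infinitely many
accessible levels, and the proof of Lemma \ref{Tower} breaks down.

Finally, our theorems concern $\sup_n y_n$. They do not decide for which
parameters there is an orbit with $y_n\to\infty$, and we do not claim that the
bounds of Theorem \ref{Growth} are sharp.

\end{document}
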